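\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Sess}{\mathit{Ses}}
\newcommand{\wrt}[1]{{#1}^{!}}
\newcommand{\rd}[1]{{#1}^{?}}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{6}{\z@}{2ex}{-0.7em}{\normalsize\bf}}
\makeatother
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{On Synthesising Synchronous Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study whether a given finite-state specification can be implemented by a \emph{synchronous product}, that is, by finite automata that take common actions together and exchange no other information. Correctness can mean \emph{language equivalence}, with global accepting states, or \emph{bisimilarity}. Decidability has been open in both cases. We show that both problems are undecidable, already for three processes. For language equivalence we also classify all architectures: the problem is solvable in polynomial time, for specifications given as deterministic automata, if the architecture is acyclic, and it is $\Sigma^0_1$-complete otherwise. The case of two processes answers a question of Berstel, Boasson, and Latteux.
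\end{abstract}

\section{Introduction}

\paragraph{Background.}
A basic way to model a concurrent system is to give each process a finite automaton over its own alphabet, and to let an action happen when all the processes that own it are ready. The result is the \emph{synchronous product} of the automata, also known as a mixed product~\cite{Duboc86} or a loosely cooperating automaton~\cite{Zielonka87}. The \emph{synthesis problem} goes in the other direction: given a global behaviour and the alphabets of the processes, decide whether some synchronous product has that behaviour.

If processes may read each other's states when they meet, Zielonka's theorem~\cite{Zielonka87} gives a complete answer for languages. A regular language can then be implemented exactly when it is closed under swapping adjacent actions that have no process in common. For synchronous products this condition is not sufficient.

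\begin{example}[after~\cite{Zielonka87}]\label{ex:eq}
Two processes share an action $s$, which ends a round, and have private actions $a$ and $b$ respectively. The language $((\epsilon+ab+ba)s)^*$ says that in each round either both processes act or neither does. It is closed under swapping $a$ and $b$. However, the first process has $2^n$ possible histories of $n$ rounds, and each matches a different history of the second. Finitely many local states cannot keep these apart, even if acceptance depends on the final states of both processes.
\end{example}

Several versions of the synthesis problem are known to be decidable (see~\cite{Mukund02,HS05}). These include synthesis up to isomorphism~\cite{Morin98,CMT99}, up to language equivalence with local initial and accepting states, and up to bisimilarity with deterministic implementations~\cite{CMT99}. Two basic versions have, to the best of our knowledge, remained open.
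\begin{enumerate}
\item Is a given regular language accepted by a synchronous product with global accepting states? Equivalently, is it a finite union of products of regular languages? For two processes, Berstel, Boasson, and Latteux~\cite{BBL05} showed that one can decide whether a \emph{given} number of products suffices, and left the general question open.
\item Is a given finite transition system bisimilar to a synchronous product, when the processes may be non-deterministic? This question goes back to Castellani, Mukund, and Thiagarajan~\cite{CMT99}.
\end{enumerate}

\paragraph{Contributions.}
We settle both questions. The first problem is undecidable on \emph{every} cyclic architecture (Theorem~\ref{thm:cyclic}), in particular for three processes that communicate in pairs. On every acyclic architecture, in particular for two processes, it is decidable in polynomial time (Theorem~\ref{thm:acyclic}). The second problem is undecidable for three processes (Theorem~\ref{thm:bisim}). Both undecidability results persist if the processes may have infinitely many states.

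Our use of channel machines follows the proof by Ho, Zhou, and Jones~\cite{HZJ18} that model checking timed hyperproperties is undecidable. Their model generates all control paths of a channel machine, whether or not they respect the channel, together with some auxiliary traces. Writes are compared with reads by interleaving a second trace that points at the place to be inspected. Our construction has a similar division of labour. Our specification lists control paths and auxiliary words, and an interleaved sequence of flags points at one item of the list. The new observation is that a cycle in the architecture can hide this pointer from every process that sees both writes and reads. The selected item must then be identified from its writes and its reads separately.

\paragraph{Related work.}
The closest undecidability result is due to Tripakis~\cite{Tripakis04}: one cannot decide whether two observers, each seeing a projection of a word, can jointly distinguish two regular languages. Our languages $B_1$ and $B_2$ below are an instance of this kind. There, the difficulty is that the projections do not determine membership. In the synthesis problem they always do, after an easy preliminary check, and the question is whether a \emph{bounded summary} of each projection is enough. The hidden pointer bridges this gap. The undecidability of distributed reactive synthesis~\cite{PR90} and of realisability for message sequence graphs~\cite{AEY05} relies on an adversarial environment and on message buffers, respectively. Neither is present here.

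Ramsey-type arguments were brought to multiparty communication by Chandra, Furst, and Lipton~\cite{CFL83}, and our use of the Hales--Jewett theorem follows that in~\cite{CKKSTT07}. The reduction for bisimilarity forces a two-colouring of a configuration graph, an idea also used for automatic graphs in~\cite{BFM23}. Our decision procedure borrows least representatives and forbidden patterns from the study of recognisability of automatic relations~\cite{CCG06,BHLLN19}. In our setting the two sides also share part of their input, and the bound must be uniform in that part.

\section{Synchronous products}

\paragraph{Architectures.}
An \emph{architecture} consists of a non-empty finite set $P$ of \emph{processes} and a family of non-empty subsets of $P$, called \emph{gates}. A process \emph{sees} the gates that contain it. The architecture is \emph{acyclic} if there is a tree with vertex set $P$ in which every gate is connected (a \emph{join tree}), and \emph{cyclic} otherwise. Every architecture with two processes is acyclic, whereas the gates $\{1,2\},\{2,3\},\{1,3\}$ form a cyclic one. In the \emph{gate graph}, two gates are adjacent if they intersect. We use the following classical characterisation.

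\begin{proposition}[\cite{BFMY83}]\label{prop:bfmy}
An architecture is acyclic iff its gate graph has no induced cycle of length at least four and the gates of every clique have a process in common.
\end{proposition}

\paragraph{Views.}
A \emph{distributed alphabet} over an architecture is a finite alphabet $\Sigma$ in which each letter is assigned a gate. Let $\Sigma_p$ be the set of letters whose gate contains $p$. We write $w|_X$ for the projection of a word $w$ onto $X\subseteq\Sigma$, and call $w|_p=w|_{\Sigma_p}$ the \emph{view} of $p$. Two letters are \emph{independent} if their gates are disjoint. Two words have the same views iff one is obtained from the other by repeatedly swapping adjacent independent letters~\cite{DR95}. A language is \emph{closed} if membership depends only on the views. Hence a regular language is closed iff independent letters commute at every state of its minimal deterministic finite automaton (DFA).

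\paragraph{Products.}
Suppose that each process $p$ has a finite transition system over $\Sigma_p$. The states of their \emph{synchronous product} are the tuples of local states. On a letter $\sigma$, every process in the gate of $\sigma$ takes a $\sigma$-transition, and the others do not move. Thus $w$ leads from one tuple to another iff, for each $p$, the view $w|_p$ leads between their $p$-components.

The \emph{product} of languages $L_p\subseteq\Sigma_p^*$ is
\[
{\parallel_p}\,L_p=\{w\in\Sigma^*\mid w|_p\in L_p\text{ for all }p\in P\}.
\]
A language is \emph{implementable} if it is accepted by a synchronous product with some sets of initial and accepting tuples. This holds iff it is a finite union of products of regular languages. Indeed, each pair of an initial and an accepting tuple contributes one product. Conversely, each process can run DFAs for all its local languages at once. Implementable languages are closed.

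\paragraph{The synthesis problems.}
\emph{Language synthesis} asks, given a distributed alphabet and a DFA, whether the language of the DFA is implementable. \emph{Bisimulation synthesis} asks, given a distributed alphabet and a finite transition system $\T$, whether $\T$ is strongly bisimilar to a synchronous product; here every system has a single initial state. Both problems are in $\Sigma^0_1$, as we can enumerate the products and test each one.

\paragraph{Channel machines.}
A \emph{deterministic channel machine} (DCM) is a finite automaton whose transitions write a bit $m$ to a fifo channel (label $\wrt m$) or read it from the channel (label $\rd m$). Two distinct transitions from the same location must be reads of different bits. There are an accepting and a rejecting location, which are distinct and have no outgoing transitions. From the initial location and the empty channel, the machine has a unique maximal run. It \emph{accepts} or \emph{rejects} if this run reaches the corresponding location. By rotating the tape through the channel, one can effectively turn a Turing machine into a DCM with the same outcome (cf.~\cite{BZ83}). The next lemma is the usual effective-inseparability argument.

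\begin{lemma}\label{lem:insep}
Let $A$ be a set of DCMs that contains every rejecting machine and no accepting one. Then $A$ is undecidable. If $A\in\Sigma^0_1$, then $A$ is $\Sigma^0_1$-complete.
\end{lemma}
\begin{proof}
It suffices to prove the second claim. Given a Turing machine $N$, the recursion theorem effectively provides a Turing machine that computes its own translation $\M$ into a DCM, and then runs $N$ in parallel with an enumeration of $A$. It rejects if $N$ halts first, and accepts if $\M$ is enumerated first. The latter cannot happen, since $\M$ would be an accepting machine in $A$. So if $N$ halts, then $\M$ rejects and $\M\in A$. If $N$ does not halt, then $\M$ is never enumerated.
\end{proof}

\section{Language synthesis}

We first extract from a cyclic architecture the means to hide a pointer. Given gates $c_1,\dots,c_n$, a \emph{flag vector} is a bit vector $f=(f_3,\dots,f_n)$. Two flag vectors \emph{look alike} to a process $p$ if they agree at every index $i$ with $p\in c_i$. We write $\zero$ and $\one$ for the constant vectors. Given a set $\Phi$ of flag vectors, we say that $p$ \emph{detects} $\one$ if no other vector in $\Phi$ looks like $\one$ to $p$.

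\begin{lemma}\label{lem:gates}
In every cyclic architecture there are distinct gates $c_1,\dots,c_n$, with $n\ge3$, and a set $\Phi\supseteq\{\zero,\one\}$ of flag vectors such that:
\begin{enumerate}
\item[(a)] $c_i\cap c_{i+1}\neq\emptyset$ for $1\le i<n$;
\item[(b)] if, to each process, $f$ looks like some member of $\Phi$, then $f\in\Phi$;
\item[(c)] some $p_1\in c_1$ and some $p_2\in c_2$ detect $\one$;
\item[(d)] no process in $c_1\cap c_2$ detects $\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the gate graph has an induced cycle $c_1,\dots,c_n$ with $n\ge4$, and let $\Phi=\{\zero,\one\}$. Then (a) is clear. For (b), a process in $c_i\cap c_{i+1}$ forces $f_i=f_{i+1}$ when $3\le i<n$. For (c), take $p_1\in c_1\cap c_n$ and $p_2\in c_2\cap c_3$. A process in $c_1\cap c_2$ sees no other gate of the cycle, which gives (d).

Otherwise, Proposition~\ref{prop:bfmy} gives a clique with no common process. Take a minimal one, $c_1,\dots,c_n$. Then $n\ge3$, and any $n-1$ of these gates have a common process. Let $\Phi$ contain all flag vectors, so that (a) and (b) are clear. For (c), take $p_1\in\bigcap_{i\ne2}c_i$ and $p_2\in\bigcap_{i\ne1}c_i$. A process in $c_1\cap c_2$ misses some $c_i$ with $i\ge3$, which gives (d).
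\end{proof}

We also need the Hales--Jewett theorem~\cite{HJ63}. It states that for every non-empty finite set $A$ and every number of colours, there is an $N$ such that each colouring of $A^N$ has a \emph{monochromatic line}. This is a word $\omega\in(A\cup\{\star\})^N$ containing $\star$ such that the words $\omega(\lambda)$, obtained by substituting $\lambda\in A$ for every $\star$, all have the same colour.

\begin{theorem}\label{thm:cyclic}
Over every cyclic architecture there is a fixed distributed alphabet, with at most three letters per gate, for which language synthesis is $\Sigma^0_1$-complete. It is also undecidable whether a regular language over this alphabet is a finite union of products of arbitrary languages.
\end{theorem}
\begin{proof}
Take the gates and the set $\Phi$ from Lemma~\ref{lem:gates}. Gate $c_1$ carries the letters $\wrt0,\wrt1,\wrt\#$, gate $c_2$ carries $\rd0,\rd1,\rd\#$, and each gate $c_i$ with $i\ge3$ carries two letters $0_i,1_i$. We write a flag vector as a word with one letter from each of $c_3,\dots,c_n$, in this order.

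Given a DCM $\M$, let $\mathit{Paths}$ be the set of label sequences of paths from its initial to its accepting location, with no regard to the channel. Define the regular languages
\[
B_1=\mathit{Paths}\cdot\wrt\#\rd\#,\qquad
B_2=\{\wrt0\rd0,\wrt1\rd1\}^*\,\{\wrt0,\wrt1\}^*\cdot\rd\#\wrt\#.
\]
We call their members \emph{bodies}. The order of the last two letters shows which of the two sets a body belongs to. A \emph{session} is a word in $\Sess=\Phi\cdot(B_1\cup B_2)$, and it is \emph{marked} if its flag vector is $\one$. Let
\[
K={\parallel_p}\,(\Sess|_p)^*.
\]

\smallskip\noindent\emph{The specification.}
Clearly $\Sess^*\subseteq K$. We claim that each $w\in K$ has the same views as a unique sequence of sessions. Looking at the view of a process in $c_1\cap c_2$, we see that the projection of $w$ onto the letters of $c_1$ and $c_2$ is a sequence $v_1\cdots v_h$ of bodies. Call $\wrt\#$, $\rd\#$, and all the letters $0_i,1_i$ \emph{ticks}. A session has exactly one tick at each $c_i$. By (a), $w$ therefore has exactly $h$ ticks at each $c_i$. Let $f^j$ be the flag vector formed by the $j$-th ticks at $c_3,\dots,c_n$.

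The view of a process $p$ that sees some $c_i$ consists of $h$ projected sessions. The $j$-th of them begins with $f^j|_p$. It continues with $v_j|_p$, because the projected bodies are either all empty or form a prefix code. Hence $f^j\in\Phi$ by (b), and $w$ has the same views as $f^1v_1\cdots f^hv_h$. The $f^j$ and $v_j$ were read off the views, so this sequence is unique.

Let $L$ consist of those $w\in K$ that have a marked session and whose first marked session has its body in $B_1$. This language is effectively regular. Indeed, $K$ is regular, and by (a) the numbers of ticks at $c_i$ and $c_{i+1}$ differ by at most one in every prefix of a word of $K$. So at any time there are at most $n$ sessions of which some but not all ticks have occurred. A finite automaton can store these ticks in their order of arrival. When a session is complete, the automaton knows whether it is marked and whether its body is in $B_1$.

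By Lemma~\ref{lem:insep}, it remains to prove the following two claims.

\smallskip\noindent\emph{If $\M$ rejects, then $L$ is implementable.}
Let the run of $\M$ contain $d$ reads. Call a body \emph{faulty} if, for some $j\le d$, its $j$-th written bit and its $j$-th read bit both exist and differ. No body in $B_2$ is faulty. On the other hand, a path to the accepting location must branch off from the run of $\M$. It can do so only at a read, say the $j$-th, by reading a different bit. The run reads the $j$-th written bit, and this bit was written in the common prefix. So every body in $B_1$ is faulty.

Let each process $p$ check that its view is in $(\Sess|_p)^*$. By (c), both $p_1$ and $p_2$ can locate the first marked session. Let $p_1$ store the first $d$ written bits of that session and $p_2$ the first $d$ read bits, or all of them if there are fewer. A tuple of states is accepting if all the checks succeed, a marked session was found, and the stored bits show that its body is faulty. This product accepts $L$.

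\smallskip\noindent\emph{If $\M$ accepts, then $L$ is not a finite union of products.}
In the accepting run, the sequence of read bits is a prefix of the sequence of written bits. Hence there are bodies $b_1\in B_1$ and $b_2\in B_2$ with the same projection onto the letters of $c_1$ and the same projection onto those of $c_2$.

Suppose that $L=\bigcup_{i=1}^k{\parallel_p}\,L_{i,p}$, where the $L_{i,p}$ are arbitrary. Put $\chi_p(w)=\{i\mid w|_p\in L_{i,p}\}$. The tuple $\chi(w)=(\chi_p(w))_{p\in P}$ determines whether $w\in L$, and it takes fewer than $m=2^{k|P|}+1$ values.

Regard an element $\varphi$ of $(\Phi^m)^N$ as an array with $N$ rows and $m$ columns. For $\tau\in\{1,2\}^m$, let
\[
w(\varphi,\tau)=\prod_{i=1}^N\prod_{j=1}^m\varphi_{ij}\,b_{\tau_j}\ \in\ \Sess^*.
\]
Let $A=(\Phi\setminus\{\one\})^m$, and colour each $\varphi\in A^N$ by the map $\tau\mapsto\chi(w(\varphi,\tau))$. The number of colours is bounded independently of $N$, so for a suitable $N$ there is a monochromatic line $\omega$.

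Let $\lambda^j\in\Phi^m$ have $\one$ in position $j$ and $\zero$ elsewhere. Although $\lambda^j\notin A$, we can substitute it for $\star$ and form $w_{j,\tau}=w(\omega(\lambda^j),\tau)$. This word has a marked session, and all its marked sessions come from column $j$. Thus
\[
w_{j,\tau}\in L\quad\text{iff}\quad\tau_j=1.
\]
There are two kinds of processes.
\begin{itemize}
\item If $p\in c_1\cap c_2$, then by (d) we can replace the entry $\one$ of $\lambda^j$ by another member of $\Phi$ without changing the view of $p$. The resulting array lies on the line. Hence $\chi_p(w_{j,\tau})$ does not depend on $j$.
\item If $p\notin c_1\cap c_2$, then $b_1|_p=b_2|_p$. Hence $\chi_p(w_{j,\tau})$ does not depend on $\tau$.
\end{itemize}
By the choice of $m$, there are $j\ne j'$ that give the same values for all processes of the second kind. Choose $\tau$ with $\tau_j=1$ and $\tau_{j'}=2$. Then $\chi(w_{j,\tau})=\chi(w_{j',\tau})$, but only the first word is in $L$. This is a contradiction.
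\end{proof}

In particular, no computable function of the specification bounds the size of a smallest implementation. Some authors work with prefix-closed languages, allowing a set of initial tuples and making every state accepting (cf.~\cite{HS05}). This does not help.

\begin{corollary}
For three processes, it is undecidable whether a prefix-closed regular language is accepted by a synchronous product with a set of initial tuples in which every state is accepting.
\end{corollary}
\begin{proof}
Given $L$, add a letter $e$ shared by all three processes and let $L'=\Sigma^*\cup Le$. If $L=\bigcup_{i=1}^k{\parallel_p}\,L_{i,p}$ with $k\ge1$ and regular $L_{i,p}$, then $L'=\bigcup_{i=1}^k{\parallel_p}\,(\Sigma_p^*\cup L_{i,p}e)$. These local languages are prefix-closed, so we can take disjoint unions of automata for them, with one initial tuple for each $i$. Conversely, if $L'$ is implementable, then taking right quotients of all its local languages by $e$ shows that $L$ is implementable.
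\end{proof}

\section{Bisimulation synthesis}

Under bisimilarity there are no accepting tuples with which to combine local information. We use non-determinism instead. Consider the two transition systems given by the process terms
\[
E=t.a+t.b,\qquad O=t.(a+b).
\]
Thus $E$ has two $t$-successors, one enabling only $a$ and one only $b$, while $O$ has a single $t$-successor that enables both. Suppose that $t,a,b$ have the gate $\{1,2\}$. Call a local state of process $1$ or $2$ \emph{passive} if each of its $t$-successors enables both $a$ and $b$. The next lemma says that the choice in $E$ must be made by exactly one process.

\begin{lemma}\label{lem:choice}
Let $s$ and $r$ be the local states of processes $1$ and $2$ in a state of a synchronous product. If this state is bisimilar to $O$, then $s$ and $r$ are both passive. If it is bisimilar to $E$, then exactly one of them is passive.
\end{lemma}
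\begin{proof}
In both cases $s$ and $r$ have $t$-successors, and every pair of these occurs in a global $t$-successor. This proves the first claim.

For $E$, every such pair jointly enables exactly one of $a$ and $b$, so $s$ and $r$ are not both passive. Suppose that neither is. By symmetry, assume that some $t$-successor of $s$ disables $b$. Then all $t$-successors of $r$ enable $a$. Since $r$ is not passive, one of them disables $b$, and so all $t$-successors of $s$ enable $a$ too. Now every global $t$-successor enables $a$, which is not the case in $E$.
\end{proof}

\begin{theorem}\label{thm:bisim}
Bisimulation synthesis is $\Sigma^0_1$-complete for three processes. It remains undecidable if the local transition systems may be infinite.
\end{theorem}
\begin{proof}
Given a DCM $\M$, we write a configuration as a word $\ell\,x\,\iota^k$, where $\ell$ is a location, $x$ is the content of the channel, and $k$ is a counter that each step increments. Let $\kappa_0$ be the initial configuration, with $k=0$. Let $\Gamma$ consist of the letters used in configurations and a new letter $\$$. Define
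\begin{align*}
R_E&=\{(\kappa,\kappa)\mid\kappa\text{ is a configuration}\}\cup\{(\kappa,\kappa')\mid\kappa\to\kappa'\text{ is a step of }\M\},\\
R_O&=\{(\kappa_0,\$)\}\cup\{(\$,\kappa)\mid\kappa\text{ is at the accepting location}\}.
\end{align*}
The distributed alphabet has letters $\wrt\gamma$ with gate $\{1,3\}$ and $\rd\gamma$ with gate $\{2,3\}$ for $\gamma\in\Gamma$, a letter $g$ with gate $\{1,2,3\}$, and the letters $t,a,b$ with gate $\{1,2\}$. A word over $\wrt\Gamma\cup\rd\Gamma$ \emph{spells} the pair of its projections onto $\wrt\Gamma$ and $\rd\Gamma$, read as words over $\Gamma$. Both relations are computed by finite transducers. Listing the input and output letters along their runs gives regular languages $W_E$ and $W_O$ whose words spell exactly the pairs in $R_E$ and $R_O$. These languages are disjoint, since the relations are.

The specification $\T$ consists of copies of $E$ and $O$ and a complete DFA over $\wrt\Gamma\cup\rd\Gamma$ that tracks membership in $W_E$ and $W_O$. It starts in the initial state of the DFA. States reached by $W_E$ have a $g$-transition to $E$, and states reached by $W_O$ have a $g$-transition to $O$. We again apply Lemma~\ref{lem:insep}.

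Suppose that $\M$ rejects. Let $C$ be the connected component of $\kappa_0$ in the undirected graph of steps. Every configuration has at most one successor, so all members of $C$ lead to the final configuration of the rejecting run. In particular, none is at the accepting location. Every configuration has finitely many predecessors, and its counter bounds the length of backward paths. Hence $C$ is finite.

Put $U_1=C\cup\{\$\}$ and $U_2=\Gamma^*\setminus C$. For $(x,y)\in R_E$, exactly one of $x\in U_1$ and $y\in U_2$ holds. For $(x,y)\in R_O$, both hold. Let process $i\in\{1,2\}$ run a complete DFA for $U_i$ and, on $g$, move to $O$ if its view is in $U_i$ and to $E$ otherwise. Let process $3$ run the DFA of $\T$, allow $g$ exactly after the words of $W_E\cup W_O$, and then stop. The product of $E$ and $O$ is isomorphic to $E$, and that of $O$ and $O$ is isomorphic to $O$. So this synchronous product is bisimilar to $\T$.

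Now suppose that $\M$ accepts, with run $\kappa_0\to\dots\to\kappa_h$, and that $\T$ is bisimilar to a product of possibly infinite systems. For each $x\in\Gamma^*$, fix a state $s_x$ that process $1$ can reach on $\wrt xg$, if there is one. Likewise fix a state $r_y$ that process $2$ can reach on $\rd yg$.

Let $w\in W_E\cup W_O$ spell $(x,y)$. The product can execute $wg$, so $s_x$ and $r_y$ exist, and $wg$ leads to a global state containing both. In $\T$, the word $wg$ leads to a unique state, and this state must be bisimilar to that global state. By Lemma~\ref{lem:choice}, exactly one of $s_x,r_y$ is passive if $(x,y)\in R_E$, and both are if $(x,y)\in R_O$.

The pair $(\kappa_0,\$)$ shows that $s_{\kappa_0}$ is passive. If $s_{\kappa_i}$ is passive, then $r_{\kappa_{i+1}}$ is not, and so $s_{\kappa_{i+1}}$ is. Hence $s_{\kappa_h}$ is passive and $r_{\kappa_h}$ is not. This contradicts $(\$,\kappa_h)\in R_O$.
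\end{proof}

\section{Decidable subcases}

We return to language synthesis and show that, on acyclic architectures, the counting argument of Example~\ref{ex:eq} is the only obstacle for a closed language. Throughout this section, $L$ is a closed regular language. Its minimal complete DFA has state set $Q$ and initial state $q_0$.

\paragraph{Cuts.}
Split $P$ into two parts. Let $X$ and $Y$ be the unions of the alphabets $\Sigma_p$ in each part, and let $Z=X\cap Y$. We call $(X,Y)$ a \emph{cut}. For $x\in X^*$ and $y\in Y^*$ with $x|_Z=y|_Z$, let $x\bowtie y$ be any word with projections $x$ and $y$. Such words exist and all have the same views, so they act in the same way on $Q$.

For $x,x'\in X^*$, write $x\approx x'$ if $x|_Z=x'|_Z$ and
\[
x\bowtie y\in L\iff x'\bowtie y\in L\qquad\text{for all }y\in Y^*\text{ with }y|_Z=x|_Z.
\]
The cut is \emph{bounded} if there is a $k$ such that, for every $z\in Z^*$, at most $k$ classes of $\approx$ have projection $z$. This notion is symmetric in $X$ and $Y$, since $k$ classes on one side allow at most $2^k$ on the other.

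For $u,u'\in X^*$ with $u|_Z=u'|_Z$, define a relation $T(u,u')$ on $Q^2$. It relates $(q,q')$ to $(r,r')$ if there is a $v\in Y^*$ with $v|_Z=u|_Z$ such that $u\bowtie v$ leads from $q$ to $r$ and $u'\bowtie v$ leads from $q'$ to $r'$. Splitting or concatenating the witnesses $v$ gives
\begin{equation}\label{eq:mult}
T(u_1u_2,u_1'u_2')=T(u_1,u_1')\,T(u_2,u_2')
\end{equation}
whenever the right-hand side is defined. For words with the same $Z$-projection, $x\not\approx x'$ iff $T(x,x')$ relates $(q_0,q_0)$ to a pair with exactly one accepting state. Also, $T(u,u)$ relates a \emph{diagonal} pair $(q,q)$ only to diagonal pairs.

\begin{lemma}\label{lem:reps}
Let $(X,Y)$ be a cut.
\begin{enumerate}
\item[(a)] If it is bounded, then $X^*$ has a finite partition into regular sets $R_1,\dots,R_k$ such that $x\approx x'$ whenever $x,x'$ lie in the same $R_i$ and $x|_Z=x'|_Z$.
\item[(b)] If it is not bounded, then there are $u,\alpha,\beta,\gamma,u'\in X^*$ with $\alpha|_Z=\beta|_Z=\gamma|_Z$ such that, for every $n$, the words $u\alpha^i\beta\gamma^{n-i}u'$ with $0\le i\le n$ are pairwise inequivalent.
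\end{enumerate}
\end{lemma}
\begin{proof}
For each map $Q\to Q$ induced by a word over $X\setminus Z$, choose one such word. Write $x\in X^*$ as $u_0z_1u_1\cdots z_nu_n$ with $z_i\in Z$ and $u_i\in(X\setminus Z)^*$. Replacing each $u_i$ by the chosen word with the same action gives an equivalent \emph{reduced} word. This replacement is computed by a finite transducer. We regard a reduced word as a sequence of \emph{blocks} $u_0,\,z_1u_1,\dots,z_nu_n$, which come from a finite alphabet.

Reduced words with the same $Z$-projection have equally many blocks. By~\eqref{eq:mult}, a finite automaton reading two of them block by block can test whether they are equivalent. Relations recognised in this way are closed under first-order definitions. So the set $\mathit{Rep}$ of lexicographically least reduced words of the classes is regular. For each fixed $i$, so is the set of reduced words whose representative is the $i$-th least member of $\mathit{Rep}$ with that $Z$-projection. The inverse images of these sets under reduction prove (a).

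For (b), take a trim DFA for $\mathit{Rep}$, over blocks, whose states remember the last block read. Relabel each block $z_iu_i$ by $z_i$, and each initial block by one new letter. No transitions are merged. In the resulting non-deterministic automaton, the accepting runs on a word correspond bijectively to the classes with that $Z$-projection. Their number is therefore unbounded.

By a theorem of Weber and Seidl~\cite{WS91}, a trim automaton with unboundedly many accepting runs per word has distinct states $s,s'$ and equally labelled paths $s\to s$, $s\to s'$, and $s'\to s'$. The new letter does not occur on a loop. Let $\alpha,\beta,\gamma$ be the original labels of these paths. Let $u$ lead from the initial state to $s$, and let $u'$ lead from $s'$ to an accepting state. For fixed $n$, the words in (b) have distinct accepting runs in the DFA. So they are distinct members of $\mathit{Rep}$.
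\end{proof}

\paragraph{A forbidden pattern.}
The automaton for $\mathit{Rep}$ may be large, but we never have to build it. A \emph{ladder} consists of words $\alpha,\beta,\gamma\in X^*$ with the same $Z$-projection and pairs $\mathbf p,\mathbf q,\mathbf r\in Q^2$, with $\mathbf p$ diagonal and $\mathbf r$ not diagonal, such that
\[
\mathbf p\xrightarrow{T(\alpha,\alpha)}\mathbf p
\xrightarrow{T(\beta,\alpha)}\mathbf q
\xrightarrow{T(\gamma,\alpha)}\mathbf q
\xrightarrow{T(\gamma,\beta)}\mathbf r
\xrightarrow{T(\gamma,\gamma)}\mathbf r.
\]

\begin{lemma}\label{lem:ladder}
A cut is bounded iff it has no ladder. This can be decided in polynomial time.
\end{lemma}
\begin{proof}
Suppose that there is a ladder. As the DFA is minimal, some word reaches the state in $\mathbf p$, and some word distinguishes the two states in $\mathbf r$. Let $u$ and $u'$ be the projections of these words onto $X$, and put $x_i=u\alpha^i\beta\gamma^{n-i}u'$. For $0\le i<j\le n$, the relation $T(x_i,x_j)$ equals
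\[
T(u,u)\,T(\alpha,\alpha)^i\,T(\beta,\alpha)\,T(\gamma,\alpha)^{j-i-1}\,T(\gamma,\beta)\,T(\gamma,\gamma)^{n-j}\,T(u',u').
\]
Following the ladder shows that $x_i\not\approx x_j$. So the cut is not bounded.

Conversely, take the words from Lemma~\ref{lem:reps}(b). Their property is preserved when $\alpha,\beta,\gamma$ are replaced by $\alpha^m,\beta\gamma^{m-1},\gamma^m$. We may therefore assume that
\[
F=T(\alpha,\alpha),\qquad G=T(\gamma,\alpha),\qquad H=T(\gamma,\gamma)
\]
are idempotent. Since $u\alpha\beta\gamma^3u'\not\approx u\alpha^3\beta\gamma u'$, the relation $F\,T(\beta,\alpha)\,G\,T(\gamma,\beta)\,H$ relates a diagonal pair to a non-diagonal one.

A step of an idempotent relation on a finite set can be expanded into an arbitrarily long path, so it factors through an element that is related to itself. Apply this to the steps $F$, $G$, and $H$. We obtain pairs with
\[
\mathbf p\xrightarrow{F}\mathbf p
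\xrightarrow{F\,T(\beta,\alpha)\,G}\mathbf q
\xrightarrow{G}\mathbf q
\xrightarrow{G\,T(\gamma,\beta)\,H}\mathbf r
\xrightarrow{H}\mathbf r.
\]
Here $\mathbf p$ is diagonal, because it is an $F$-successor of a diagonal pair. Similarly $\mathbf r$ is not diagonal, because it has a non-diagonal $H$-successor. These pairs form a ladder with the words $\alpha^3$, $\alpha\beta\gamma$, and $\gamma^3$.

To find a ladder, try all $\mathbf p,\mathbf q,\mathbf r$. The five arrows prescribe the endpoints of ten runs of the DFA. Each run combines one of $\alpha,\beta,\gamma$ with one of five witnesses in $Y^*$, and all eight words have the same $Z$-projection. Consider the graph on $Q^{10}$ with three kinds of moves:
\begin{itemize}
\item apply a letter of $Z$ to all ten runs;
\item apply a letter of $X\setminus Z$ to the runs that use one chosen word among $\alpha,\beta,\gamma$;
\item apply a letter of $Y\setminus Z$ to the two runs of one chosen arrow.
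\end{itemize}
The eight words exist iff the tuple of end states is reachable from the tuple of start states in this graph.
\end{proof}

\paragraph{Acyclic architectures.}
Each edge $\{p,p'\}$ of a join tree splits the processes into two parts and so defines a cut. Since gates are connected in the tree, this cut has $Z=\Sigma_p\cap\Sigma_{p'}$.

\begin{lemma}\label{lem:tree}
Given a join tree, $L$ is implementable iff the cuts of all its edges are bounded.
\end{lemma}
\begin{proof}
Suppose that $L$ is a union of $k$ products, and fix a cut. The class of $x\in X^*$ is determined by $x|_Z$ and the set of products whose conditions on the $X$-side are met by $x$. So each $Z$-projection has at most $2^k$ classes.

For the converse we use induction on $|P|$, the case of one process being trivial. Let $p$ be a leaf with neighbour $p'$, and let $(X,Y)$ be the cut of their edge, with $X=\Sigma_p$. Take $R_1,\dots,R_k$ from Lemma~\ref{lem:reps}(a), and define the regular languages
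\[
L_i=\{y\in Y^*\mid x\bowtie y\in L\text{ for some }x\in R_i\text{ with }x|_Z=y|_Z\}.
\]
Words of $R_i$ with the same $Z$-projection are equivalent, so
\begin{equation}\label{eq:leaf}
L=\bigcup_{i=1}^k\{w\in\Sigma^*\mid w|_p\in R_i\text{ and }w|_Y\in L_i\}.
\end{equation}
It suffices to implement each $L_i$ with the processes $P\setminus\{p\}$. Deleting $p$ leaves a join tree for them. Moreover $L_i$ is closed: as $Z\subseteq\Sigma_{p'}$, the views of $y$ determine $y|_Z$, and together with $x$ they determine all views of $x\bowtie y$.

Consider any other edge, with cut $(X',Y')$ in the original tree. By symmetry of boundedness, assume that $p$, and hence $p'$, is on the $Y'$-side. After deleting $p$, the cut becomes $(X',Y'')$, where $Z\subseteq Y''$ and $X'\cap Y''=X'\cap Y'$. For words $x'$ over $X'$ and $y$ over $Y''$ that agree on this intersection,
\[
x'\bowtie y\in L_i\quad\text{iff}\quad x'\bowtie(x\bowtie y)\in L\text{ for some }x\in R_i\text{ with }x|_Z=y|_Z.
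\]
So words over $X'$ that are equivalent for $L$ are also equivalent for $L_i$. The cut is therefore bounded for $L_i$. The induction hypothesis and~\eqref{eq:leaf} complete the proof.
\end{proof}

\begin{theorem}\label{thm:acyclic}
Over every acyclic architecture, language synthesis is decidable in polynomial time.
\end{theorem}
\begin{proof}
Minimise the DFA and answer negatively if its language is not closed. Otherwise apply Lemma~\ref{lem:ladder} to each edge of a join tree. This is correct by Lemma~\ref{lem:tree}.
\end{proof}

Table~\ref{tab:summary} collects our results.

\begin{table}[h]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
Equivalence & Architecture & Synthesis problem\\
\midrule
language & any acyclic one & polynomial time (Theorem~\ref{thm:acyclic})\\
language & any cyclic one & $\Sigma^0_1$-complete (Theorem~\ref{thm:cyclic})\\
bisimilarity & three processes & $\Sigma^0_1$-complete (Theorem~\ref{thm:bisim})\\
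\bottomrule
\end{tabular}
\medskip
\caption{Synthesis of synchronous products. Languages are given by DFAs.}
\label{tab:summary}
\end{table}

\section{Conclusion}

We showed that synthesis of synchronous products is undecidable for three processes, both up to language equivalence and up to bisimilarity. For languages, acyclicity of the architecture is the exact boundary between polynomial time and undecidability. We have not determined the corresponding boundary for bisimilarity, where the case of two processes is the natural next step. Our classification also lets the alphabet vary over a fixed architecture, and does not cover every fixed alphabet with fewer than three letters per gate. The smallest such case is the triangle with a single letter for each pair of processes.

\end{document}
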